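\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\toba}{\mathscr B}
\newcommand{\Vs}{\mathscr V}
\newcommand{\bq}{\mathfrak q}
\newcommand{\ba}{\mathbf a}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\mgo}{\mathfrak m}
\newcommand{\sg}{\mathfrak s}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{theorem}{Theorem}[section]
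\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of central and abelian extensions]
{On the finite generation of the cohomology of central and abelian extensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a central Hopf subalgebra of a finite-dimensional Hopf algebra $H$. We prove that $H$ has finitely generated cohomology whenever $H/HK^+$ does. The same holds for a commutative normal $K$ whose relations can be chosen equivariantly. This proves the Etingof--Ostrik conjecture for all finite-dimensional connected graded Hopf algebras. It also proves it for the bosonizations of a family of Nichols algebras in odd characteristic by any Hopf algebra that satisfies the conjecture. Finally, we embed a direct factor of an arbitrary abelian extension in the Drinfeld double of a finite group scheme. Granted Negron's theorem on such doubles, this removes the quasi-split hypothesis from a theorem of Andruskiewitsch and Natale.
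\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
We work over an algebraically closed field $\ku$. For a finite-dimensional augmented algebra $A$, put $\coh(A,N)=\bigoplus_n\Ext^n_A(\ku,N)$. One says that $A$ has \emph{finitely generated cohomology} (fgc) if $\coh(A,\ku)$ is a finitely generated algebra, over which $\coh(A,N)$ is a finitely generated module for every finite-dimensional $N$. Cocommutative Hopf algebras of finite dimension have fgc \cite{FS}, and Etingof and Ostrik conjecture that all finite-dimensional Hopf algebras do \cite{EO}.

Consider an exact sequence of finite-dimensional Hopf algebras
\begin{equation}\label{eq:ext}
\ku\to K\to H\overset{\pi}{\to}L\to\ku .
\end{equation}

\begin{question}\label{q:ext}\cite[Question 1.1]{AN}
Does fgc for $K$ and $L$ imply fgc for $H$?
\end{question}

The answer is yes for semisimple $K$ \cite[Lemma 3.2.5]{AAPW}. The extension is \emph{abelian} if $K$ is commutative and $L$ is cocommutative. Andruskiewitsch and Natale \cite[Theorem 1.2]{AN} treat the abelian extensions that are \emph{quasi-split}, that is, Morita equivalent to the associated split extension. The later paper \cite{AJ+} treats smash products, under assumptions on the existence of smooth deformations. Here we allow arbitrary cocycles and, in our first theorem, an arbitrary quotient $L$ with fgc.

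\subsection{Linear extensions}
Suppose that $K$ is commutative. The adjoint action of $H$ on $K$ is then induced from an action of a finite group scheme $G$, along a Hopf algebra map $L\to\ku G$ (Lemma \ref{lem:adjoint}).

\begin{definition}\label{def:linear}
The extension \eqref{eq:ext}, with $K$ commutative, is \emph{linear} if for some such $G$ there is an equivariant surjection $Q\to K$, from a smooth affine commutative $G$-algebra $Q$, with the following property. If $I$ is the kernel and $\ngo$ is the preimage of $K^+$, then $I\to I/\ngo I$ has a $G$-linear section.
\end{definition}

This condition involves only the action on the algebra $K$. It holds when the action is trivial; see Example \ref{exa:linear} for other cases. Our main result is the following.

\begin{theorem}\label{thm:linear}
If \eqref{eq:ext} is linear and $L$ has fgc, then $H$ has fgc. In particular, Question \ref{q:ext} has a positive answer whenever $K$ is central in $H$.
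\end{theorem}

Thus the conjecture for Hopf algebras reduces to those without nontrivial central Hopf subalgebras. We also obtain the following, which Wilkerson \cite{Wi} proved for cocommutative $H$.

\begin{cor}\label{cor:graded}
Every finite-dimensional graded Hopf algebra $H=\bigoplus_{n\ge0}H_n$ with $H_0=\ku$ has fgc.
\end{cor}

Here $H$ is an ordinary Hopf algebra: the grading introduces no signs.

As in the treatment of central extensions by Golod \cite{Go} and Wilkerson \cite{Wi}, we use the Noetherianity of $\coh(L,\ku)$ to dispose of an infinite sequence of obstructions. We do not use Steenrod operations. Their place is taken by an action of a divided power algebra on chains, akin to the coaction in \cite{BH}. The resolution involved is a version of Tate's \cite{Ta}, and the operators on it are those of Gulliksen and Eisenbud \cite{Gu,Ei}, which were used equivariantly in \cite{FN,Ne}. The symmetric functions in Lemma \ref{lem:lift} play the role of the Evens norm \cite{Ev}.

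\subsection{Abelian extensions}
Our second result reduces all abelian extensions to Drinfeld doubles, with no hypothesis on the action or on the cocycles.

\begin{theorem}\label{thm:embed}
Assume that $\car\ku>0$ and that \eqref{eq:ext} is abelian.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item There are a central idempotent $e\in H$ with $\varepsilon(e)=1$, a finite group scheme $S$, and an embedding of augmented algebras $eH\hookrightarrow D(\ku S)$ such that $D(\ku S)$ is a free right $eH$-module.
\item The Drinfeld double $D(H)$ is again an abelian extension.
\end{enumerate}
\end{theorem}

The main theorem of Negron \cite{Ne} states:
\begin{equation}\tag{N}\label{eq:negron}
\text{$D(\ku S)$ has fgc for every finite group scheme $S$.}
\end{equation}

\begin{cor}\label{cor:abelian}
Granted \eqref{eq:negron}, every finite-dimensional abelian extension $H$ has fgc. So do $D(H)$ and all Hopf algebras Morita equivalent to $H$.
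\end{cor}

This is \cite[Theorem 1.2]{AN} without the quasi-split hypothesis, and it has the same input \eqref{eq:negron}. We keep that input visible for a reason. A formality lemma used to prove it, at least in the arXiv version of \cite{Ne}, fails for some nonlinear actions; see Appendix \ref{app}. We know no counterexample to \eqref{eq:negron}, and \emph{no other result of this paper depends on it}.

One would like to have Theorem \ref{thm:linear} for every commutative $K$. That would give a new proof of \eqref{eq:negron}. We have not been able to prove or disprove it, and Question \ref{q:ext} remains open.

\subsection{Pointed Hopf algebras}
Let $\car\ku$ be odd, and let $\Vs(\bq,\ba)$ be one of the braided vector spaces of \cite[\S6]{AN}, made of Jordan blocks and points. By \cite[Theorem 6.7]{AN}, the bosonization of the Nichols algebra $\toba(\Vs(\bq,\ba))$ by suitable abelian groups has fgc. Further bosonizations are considered in \cite{AJ+}. We remove all restrictions on the base Hopf algebra, other than the necessary one. Principal realizations are defined in Section \ref{sec:nichols}.

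\begin{theorem}\label{thm:nichols}
Fix a principal realization of $\Vs(\bq,\ba)$ over a finite-dimensional Hopf algebra $A$. Then $\toba(\Vs(\bq,\ba))\#A$ has fgc if and only if $A$ has fgc.
\end{theorem}

The case of a single block settles \cite[Question 4.7]{AN} for every $A$ with fgc.

\subsection{Organization}
Section \ref{sec:ext} contains preliminaries on extensions. Theorems \ref{thm:linear}, \ref{thm:embed} and \ref{thm:nichols} are proved in Sections \ref{sec:linear}, \ref{sec:abelian} and \ref{sec:nichols} respectively.

\subsection{Conventions}
We write $\Delta(h)=h_1\ot h_2$, and $\Ss$ for the antipode. For a finite group scheme $G$, the group algebra is $\ku G=\Oc(G)^*$, and a $G$-algebra is a $\ku G$-module algebra. Resolutions are graded homologically. In a commutative dg algebra, odd elements have square zero.

We use freely that a finite-dimensional Hopf algebra is free over its Hopf subalgebras and has graded-commutative cohomology. By \emph{Nakayama's lemma} we mean the following: if $N$ is a graded module that is bounded below, $z$ is central of positive degree and $N/zN$ is finitely generated, then $N$ is finitely generated.

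\section{Extensions of Hopf algebras}\label{sec:ext}

\subsection{Two criteria}

\begin{lemma}\label{lem:sub}\cite[Theorem 3.2.1]{AAPW}
Let $R$ be an augmented subalgebra of a finite-dimensional augmented algebra $A$, with $A$ projective as a right $R$-module. If $A$ has fgc, then so does $R$. \qed
\end{lemma}

The second criterion is a standard use of Koszul objects.

\begin{lemma}\label{lem:criterion}
In \eqref{eq:ext}, assume that $L$ has fgc. Let $z_1,\dots,z_r\in\coh(H,\ku)$ have positive even degrees. Assume that, for each finite-dimensional $H$-module $N$, the module $\coh(K,N)$ is finitely generated over the algebra generated by the restrictions of the $z_i$. Then $H$ has fgc.
\end{lemma}

\begin{proof}
In the bounded derived category of $H$, put $N_0=N$, and let $N_i$ be a cone of $z_i\ot N_{i-1}$. For $X=K$ and $X=H$ we have, up to shifts, exact sequences
\begin{equation}\label{eq:cone}
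0\to\coh(X,N_{i-1})/z_i\coh(X,N_{i-1})\to\coh(X,N_i)\to\ker\big(z_i\,|\,\coh(X,N_{i-1})\big)\to0 .
\end{equation}
Take $X=K$. By induction, $\coh(K,N_i)$ is finitely generated over $\ku[z_1,\dots,z_r]$ and is killed by powers of $z_1,\dots,z_i$. Hence $\coh(K,N_r)$ is finite-dimensional. In other words, the complex of $L$-modules $\operatorname{RHom}_K(\ku,N_r)$ has finite-dimensional total cohomology. Since $L$ has fgc,
\[
\coh(H,N_r)=\coh\big(L,\operatorname{RHom}_K(\ku,N_r)\big)
\]
is finitely generated over $\coh(L,\ku)$.

Let $R\subseteq\coh(H,\ku)$ be the Noetherian subalgebra generated by the $z_i$ and the image of $\coh(L,\ku)$. Use \eqref{eq:cone} with $X=H$, and Nakayama's lemma. By descending induction, each $\coh(H,N_i)$ is finitely generated over $R$. The case $i=0$ gives both parts of fgc.
\end{proof}

\subsection{The adjoint action}
Assume that $K$ is commutative. The action $h\cdot a=h_1a\Ss(h_2)$ of $H$ on $K$ then factors through $L$. It preserves the counit, and $ha=(h_1\cdot a)h_2$.

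\begin{lemma}\label{lem:adjoint}
This action factors through a cocommutative Hopf algebra quotient $\ku G$ of $L$.
\end{lemma}

\begin{proof}
The element $\Delta(h\cdot a)=h_1a_1\Ss(h_4)\ot h_2a_2\Ss(h_3)$ lies in $K\ot K$. Applying $\pi\ot\id$ gives $1\ot\ell\cdot a=\ell_1\Ss(\ell_3)\ot\ell_2\cdot a$ for $\ell\in L$. Hence $\ell_2\ot\ell_1\cdot a=\ell_1\ot\ell_2\cdot a$. So the matrix coefficients of the $L$-module $K$ are central in $L^*$. They generate a commutative Hopf subalgebra $\Oc(G)$.
\end{proof}

\begin{example}\label{exa:linear}
The extension \eqref{eq:ext} is linear in the following cases.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The algebra $\ku G$ is semisimple: take $Q=\Sym(K)$. When $K$ is central, $G$ is trivial.
\item $\car\ku=p$, $G$ is infinitesimal of height at most $r$, and $K$ is, equivariantly, the algebra of functions on the $r$-th Frobenius neighborhood of a fixed point in a smooth affine $G$-variety. Here the $p^r$-th powers of local coordinates are invariant and give a basis of $I/\ngo I$. This is the situation of \cite{FN}.
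\end{enumerate}
\end{example}

In characteristic $0$, a commutative $K$ is semisimple, and Lemma \ref{lem:criterion} applies with $r=0$. Therefore \emph{we assume from now on that $\car\ku=p>0$}.

\section{Linear extensions}\label{sec:linear}

\subsection{A lifting lemma}
Let $L$ be a finite-dimensional Hopf algebra with fgc, let $L\to\ku G$ be a Hopf algebra map, and let $W$ be a finite-dimensional $G$-module. Let $\Dc=\bigoplus_n\Dc^n$ be the divided power algebra of $W$, that is, the graded dual of the Hopf algebra $\Sym(W^*)$. We place $\Dc^n$ in degree $2n$ and regard $\Dc\#L$ as a dg algebra with zero differential.

Write $G=G^0\rtimes\Pi$, with $G^0$ infinitesimal and $\Pi=G(\ku)$ of order $s$. Fix $\theta\in W^*$. For a power $q$ of $p$ and $1\le j\le s$, let $f_{j,q}\in\Sym^{jq}(W^*)$ be the $j$-th elementary symmetric function of the elements $(g\theta)^q$, $g\in\Pi$.

\begin{lemma}\label{lem:lift}
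Let $C$ be a nonnegatively graded dg module over $\Dc\#L$, free as a graded module, such that $C/\Dc^{>0}C$ is a resolution of the trivial $L$-module. Let $c_0\in C_0$ have augmentation $1$. For every sufficiently large power $q$ of $p$ there are $L$-linear maps $z_j\colon C_{2jq}\to\ku$, $1\le j\le s$, such that
\[
z_j\,d=0,\qquad z_j(xc_0)=\langle f_{j,q},x\rangle\quad\text{for all }x\in\Dc^{jq}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: bounds independent of $q$.} Put $C^{(m)}=C/\Dc^{>m}C$. This is a complex of free $L$-modules. It has a finite filtration with quotients $\Dc^i\ot C^{(0)}$, $i\le m$, so its total homology is finite-dimensional.

Let $U$ be a finite-dimensional $L$-module. Then $\Ext_L^*(C^{(m)},U)$ is a Noetherian $\coh(L,\ku)$-module. Hence the kernels of its maps to $\Ext^*_L(C^{(m')},U)$, $m'\ge m$, stabilize. Their union is the kernel of the map to $\Ext^*_L(C,U)$, because $C\to C^{(m')}$ is bijective in degrees at most $2m'+1$. So there is $m'\ge m$ with the following property:
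\begin{equation}\label{eq:pure}
\parbox{0.8\textwidth}{every cocycle of $\Hom_L(C^{(m)},U)$, of any degree, that is a coboundary in $\Hom_L(C,U)$ is a coboundary in $\Hom_L(C^{(m')},U)$.}
\end{equation}

Let $T=\ku[t_g:g\in\Pi]/(t_g^2)$. The group scheme $G$ acts on $T$ through $\Pi$, by permuting the variables. Let $T_j$ be the span of the monomials of length $j$, and put $T_{\le j}=T/\bigoplus_{i>j}T_i$. Set $m_0=0$. For $1\le j\le s$, let $m_j$ be a value of $m'$ in \eqref{eq:pure} for $m=m_{j-1}$ and $U=T_j$.

Now let $q>m_s$ be any power of $p$ such that $q$-th powers vanish on $\Oc(G^0)^+$. We place each $t_g$ in degree $2q$.

\smallbreak
\emph{Step 2: change of rings.} The elements $(g\theta)^q$ are primitive in $\Sym(W^*)$. They are fixed by $G^0$ and permuted by $\Pi$. Therefore
\[
\prod_{g\in\Pi}\big(1+(g\theta)^q\ot t_g\big)\in\Sym(W^*)\ot T
\]
is invariant and group-like over $T$. Pairing with it defines a map of graded $G$-algebras $\chi\colon\Dc\to T$. Put $B_m=(\Dc/\Dc^{>m})\ot T$, and let $\delta\colon\Dc\to B_m$ be the map of graded $G$-algebras $\delta(x)=\overline{x_1}\ot\chi(x_2)$. Form the dg module
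\[
E^{(m)}=B_m\ot_{\Dc}C
\]
over $B_m\#L$, and let $\iota\colon C\to E^{(m)}$ be the $L$-linear chain map $c\mapsto1\ot c$.

We have $E^{(m)}/T^+E^{(m)}=C^{(m)}$, and $\iota$ induces the projection $C\to C^{(m)}$. Moreover, $E^{(m)}$ is free as a graded $T\#L$-module. Indeed, it is free over $B_m\#L$, and multiplication $(T\#L)\ot(\Dc/\Dc^{>m})\to B_m\#L$ is bijective.

\smallbreak
\emph{Step 3: induction.} For $0\le j\le s$ we construct a degree-preserving $T\#L$-linear map
\[
\phi_j\colon E^{(m_j)}\to T_{\le j},\qquad\text{with}\quad\phi_j\,d=0,\quad\phi_j(\iota c_0)=1 .
\]
For $j=0$, take the augmentation of $C^{(0)}$.

Given $\phi_{j-1}$, use freeness to lift it to a degree-preserving $T\#L$-linear map $\psi\colon E^{(m_{j-1})}\to T_{\le j}$. The map $\psi d$ takes values in $T_j$. Being $T$-linear, it kills $T^+E^{(m_{j-1})}$. So it is a cocycle $o\in\Hom_L(C^{(m_{j-1})},T_j)$.

The projection $\operatorname{pr}\colon T_{\le j}\to T_j$ is $L$-linear. The pullback of $o$ to $C$ equals $(\operatorname{pr}\psi\,\iota)\,d$, so it is a coboundary. By \eqref{eq:pure}, the pullback of $o$ to $C^{(m_j)}$ is $b\,d$ for some $L$-linear map $b\colon(C^{(m_j)})_{2jq}\to T_j$. Pull back $\psi$ and $b$ to $E^{(m_j)}$. Both are $T\#L$-linear, and $\phi_j=\psi-b$ has the required properties.

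\smallbreak
\emph{Step 4: evaluation.} Let $\tau_j\colon T\to\ku$ be the sum of the coefficients of the monomials of length $j$. This map is $L$-linear. Put $z_j=\tau_j\phi_s\iota$, so that $z_jd=0$.

The map $\chi$ vanishes on $\Dc^n$ unless $q$ divides $n$. Since $m_s<q$, it follows that $\delta(x)=1\ot\chi(x)$ in $B_{m_s}$ for every $x\in\Dc^{jq}$. Hence
\[
z_j(xc_0)=\tau_j\big(\chi(x)\,\phi_s(\iota c_0)\big)=\tau_j\chi(x)=\langle f_{j,q},x\rangle .\qedhere
\]
\end{proof}

\subsection{An equivariant resolution}
Assume that \eqref{eq:ext} is linear. Let $G,Q,I,\ngo$ be as in Definition \ref{def:linear}, and let $W\subseteq I$ be the image of the section. Choose a basis $w_1,\dots,w_c$ of $W$, with dual basis $\theta_1,\dots,\theta_c$.

The local ring of $K$ at $K^+$ is a truncated polynomial algebra \cite[\S14.4]{Wa}, hence a complete intersection. The $w_i$ minimally generate $IQ_{\ngo}$, so they form a regular sequence in $Q_{\ngo}$.

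Start with the Koszul algebra $Q\ot\ext W$, with generators $e_i$ of degree $1$ and $de_i=w_i$. Adjoin in degree $1$ a copy of the $G$-module $\ngo$. Then, for $n=1,2,\dots$ in turn, adjoin in degree $n+1$ a copy of the $G$-module of $n$-cycles. We use exterior variables in odd degrees and polynomial variables in even degrees. The result is an equivariant commutative dg algebra $\Qc$ which is a free resolution of $\ku$ over $Q$. Put $K'=K\ot_Q\Qc$. It is augmented, and the $e_i$ are cycles in it.

The inclusion $\ext W\to K'$ is a quasi-isomorphism. To see this, consider the maps
\[
K'\longleftarrow(Q\ot\ext W)\ot_Q\Qc\longrightarrow\ext W .
\]
Both are quasi-isomorphisms of dg algebras; for the left one, note that both homologies are supported at $\ngo$. They send the cycle $1\ot e_i-e_i\ot1$ to $e_i$ and to $-e_i$ respectively, and the claim follows.

The algebra $\Sym(W^*)$ acts on $\Dc$ by contraction, with the $\theta_i$ acting as derivations. Define the equivariant commutative dg algebra
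\[
\Pc=K'\ot\Dc,\qquad d=d_{K'}\ot1+\textstyle\sum_ie_i\ot\theta_i .
\]
Filtering by the degree in $\Dc$ shows that $\Pc$ is quasi-isomorphic to its subalgebra $\ext W\ot\Dc$, which is the standard resolution of $\ku$ over $\ext W$. Thus $\Pc$ is a free resolution of $\ku$ over $K$.

Contraction commutes with $d$, and so gives an algebra map
\[
\beta\colon\Sym(W^*)\to\coh(K,\ku).
\]
The class $\beta(f)$ is represented by the projection $\Pc\to\Dc$ followed by $\langle f,-\rangle$.

\begin{lemma}[cf.\ \cite{Gu}]\label{lem:gulliksen}
For every finite-dimensional $K$-module $N$, the module $\coh(K,N)$ is finitely generated over $\Sym(W^*)$.
\end{lemma}

\begin{proof}
The complex $\Hom_K(\Pc,N)$ is free as a graded $\Sym(W^*)$-module. Its quotient by $\theta_1,\dots,\theta_c$ is $\Hom_K(K',N)=\Hom_Q(\Qc,N)$. The cohomology $\Ext_Q^*(\ku,N)$ of this quotient is finite-dimensional, because $Q$ is smooth. Now remove the $\theta_i$ one at a time, using the long exact sequences and Nakayama's lemma.
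\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
Let $H$ act on $\Pc$ through $H\to L\to\ku G$. In the smash product $\Pc\#H$, the elements
\[
xa\#h-x\#ah,\qquad x\in\Pc,\ a\in K,\ h\in H,
\]
span a two-sided dg ideal. This holds because $\Pc$ is commutative, $K$ acts trivially on $\Pc$, and $ha=(h_1\cdot a)h_2$. The quotient is a dg algebra
\[
\widetilde H=\Pc\ot_KH .
\]
Since $H$ is free over $K$, the map $\widetilde H\to\ku\ot_KH=L$ is a quasi-isomorphism. By construction $\Pc=K\ot X$ for a graded $G$-submodule $X$. So $\widetilde H=X\ot H$, with the diagonal left action of $H$, and this is a free $H$-module.

Choose a nonnegatively graded semifree resolution $M\to\ku$ over $\widetilde H$, and an element $c_0\in M_0$ with augmentation $1$. By the above, $M$ is also a free resolution of $\ku$ over $H$.

The subspace $(K')^+\widetilde H$ is a dg ideal, with quotient $\Dc\#L$. Hence $C=M/(K')^+M$ is a dg module over $\Dc\#L$, free as a graded module. Furthermore, $C/\Dc^{>0}C=L\ot_{\widetilde H}M$ is a resolution of $\ku$, since $M$ is semifree and $\widetilde H\to L$ is a quasi-isomorphism.

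Apply Lemma \ref{lem:lift} to $C$ and $\theta=\theta_i$. Composing the resulting maps $z_j$ with $M\to C$ gives classes $z_{ij}\in\coh(H,\ku)$ of positive even degrees. The map $\Pc\to M$, $x\mapsto xc_0$, is a morphism of $K$-free resolutions of $\ku$. So the restriction of $z_{ij}$ to $K$ is $\beta(f_{j,q})$, where $f_{j,q}$ is formed from $\theta_i$.

The element $\theta_i^q$ is a root of $\prod_{g\in\Pi}\big(Y-(g\theta_i)^q\big)$, whose coefficients are the $\pm f_{j,q}$. Thus $\Sym(W^*)$ is a finite module over the subalgebra generated by these elements, as $i$ and $j$ vary. By Lemma \ref{lem:gulliksen}, the classes $z_{ij}$ satisfy the hypothesis of Lemma \ref{lem:criterion}. \qed

\subsection{Proof of Corollary \ref{cor:graded}}
We argue by induction on $\dim H$. If $H\ne\ku$, the elements of lowest positive degree are primitive. Let $x\neq0$ be a homogeneous primitive element of the largest possible degree.

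We claim that $x$ is central. Let $h$ be homogeneous, and suppose that $x$ commutes with all elements of smaller degree. Then
\[
\Delta[x,h]=[x\ot1+1\ot x,\Delta h]=[x,h]\ot1+1\ot[x,h].
\]
If $\deg h>0$, the maximality of $\deg x$ forces $[x,h]=0$. The claim follows.

So $\ku[x]$ is a central Hopf subalgebra. The quotient $H/Hx$ is connected graded of smaller dimension, and Theorem \ref{thm:linear} applies. \qed

\section{Abelian extensions}\label{sec:abelian}

In this section \eqref{eq:ext} is abelian, with $K=\Oc(F)$ and $L=\ku G$.

The extension is cleft \cite{Sc}, so $H$ is a crossed product $K\#_\sigma\ku G$ for an action of $G$ on the algebra $K$ that preserves the counit. The idempotent $e\in K$ of the identity component $F^0$ is invariant, hence central in $H$. Put $R=eK=\Oc(F^0)$ and $A=eH=R\#_\sigma\ku G$. Let $\sg\colon\ku G\to A$ be the cleaving map, normalized to preserve unit and counit.

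We use the functor of points. For a commutative algebra $B$, an element $g\in G(B)$ is a group-like element of $\ku G\ot B$. In $A\ot B$ we have
\[
\sg(g)\,a=g(a)\,\sg(g),\qquad\sg(g)\sg(h)=\sigma(g,h)\,\sg(gh),
\]
for $a\in R\ot B$ and $g,h\in G(B)$.

\subsection{Removing the cocycle}
The next construction is an infinitesimal version of splitting a Brauer class on its Severi--Brauer scheme. The augmentation of $A$ supplies a fixed point of that scheme.

Choose a basis $v_0=1,v_1,\dots,v_n$ of $A$ as a left $R$-module, with $\varepsilon(v_i)=0$ for $i>0$. Let $q$ be a power of $p$ such that $q$-th powers vanish on $R^+$. Put
\[
\widetilde R=R[y_1,\dots,y_n]/(y_1^q,\dots,y_n^q),\qquad\varepsilon(y_i)=0 .
\]

\begin{lemma}\label{lem:split}
The action of $G$ extends to the augmented algebra $\widetilde R$, in such a way that $A$ embeds as an augmented subalgebra in the smash product $\widetilde R\#\ku G$. The latter is a free right $A$-module.
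\end{lemma}

\begin{proof}
Let $\lambda\colon A\to\widetilde R$ be the left $R$-linear map with $\lambda(v_0)=1$ and $\lambda(v_i)=y_i$ for $i>0$. It preserves the augmentations. For $g\in G(B)$, the element $u_g=\lambda(\sg(g))$ has augmentation $1$, so it is a unit of $\widetilde R\ot B$.

Extend $g$ to an algebra endomorphism of $\widetilde R\ot B$ by $g(y_i)=\lambda(\sg(g)v_i)\,u_g^{-1}$. This is well defined, because the right side lies in $\widetilde R^+\ot B$, where $q$-th powers vanish. By semilinearity,
\[
g(\lambda(v))=\lambda(\sg(g)v)\,u_g^{-1}\qquad\text{for all }v\in A\ot B .
\]
Taking $v=\sg(h)$, we obtain
\begin{equation}\label{eq:cobound}
u_g\,g(u_h)=\sigma(g,h)\,u_{gh}.
\end{equation}
Consequently
\[
g\big(h(\lambda(v))\big)=\frac{\lambda(\sg(g)\sg(h)v)}{u_g\,g(u_h)}=\frac{\lambda(\sg(gh)v)}{u_{gh}}=(gh)(\lambda(v)).
\]
All of this is natural in $B$, so we have an action of $G$ that preserves the augmentation.

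By \eqref{eq:cobound}, the rule $a\#g\mapsto au_g\#g$ is an isomorphism of augmented algebras $\widetilde R\#_\sigma\ku G\simeq\widetilde R\#\ku G$. Finally, $\widetilde R\#_\sigma\ku G=\widetilde R\ot_RA$ is a free right $A$-module, because $\widetilde R$ is free over $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}(i)}
The scheme $X=\Spec\widetilde R$ underlies the infinitesimal group scheme $F'=F^0\times\alpha_q^{\,n}$. The identity $x_0$ of $F'$ is fixed by $G$.

The automorphisms of the scheme $X$ form a closed subgroup scheme $\Aut(X)$ of $GL(\widetilde R)$. Let $N$ be a Frobenius kernel of $\Aut(X)$ that is large enough to contain $F'$, acting by left translations. It is finite and normal in $\Aut(X)$. So $S=N\rtimes G$ is a finite group scheme acting on $X$.

Consider the orbit map $S\to X$, $\gamma\mapsto\gamma(x_0)$. It is $G$-equivariant for the conjugation action on $S$, since $G$ fixes $x_0$. If $S_0$ denotes the stabilizer of $x_0$, then multiplication $F'\times S_0\to S$ is an isomorphism of schemes, under which the orbit map becomes the first projection. Thus $\widetilde R$ is an augmented $G$-subalgebra of $\Oc(S)$, and $\Oc(S)$ is free over it. We get a chain of augmented algebras
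\[
A\subseteq\widetilde R\#\ku G\subseteq\Oc(S)\#\ku G\subseteq\Oc(S)\#\ku S=D(\ku S).
\]
Each of them is free as a right module over the previous one. \qed

\subsection{Proof of Theorem \ref{thm:embed}(ii)}
The double $D=D(H)$ is generated by its Hopf subalgebras $H$ and $H^{*\mathrm{cop}}$. For $h\in H$ and $f\in H^*$ they satisfy
\[
hf=f\big(\Ss^{-1}(h_3)\,?\,h_1\big)\,h_2,\qquad fh=h_2\,f\big(h_3\,?\,\Ss^{-1}(h_1)\big),
\]
where $?$ marks the argument of the functional. View $L^*$ inside $H^*$. The first formula shows that $K$ and $L^*$ commute. So $Z=L^*K$ is a commutative Hopf subalgebra.

We claim that $J=Z^+D=K^+D+(L^*)^+D$ is a two-sided ideal. We know that $HK^+=K^+H$ and $H^*(L^*)^+=(L^*)^+H^*$. Two products remain to be checked.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item Let $h\in H$ and $f\in(L^*)^+$. Modulo $(L^*)^+D$ we have $hf\equiv f(\Ss^{-1}(h_3)h_1)\,h_2$. Since $L$ is cocommutative, $\pi$ sends this element of $H$ to $f(1)\pi(h)=0$. So it lies in $K^+H$.
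\item Let $f\in H^*$ and $a\in K^+$. Modulo $K^+D$ we have $fa\equiv f(a_2\,?\,\Ss^{-1}(a_1))$. Since $K$ is commutative, this functional restricts to $\varepsilon(a)f|_K=0$ on $K$. So it lies in $(L^*)^+H^*$.
\end{itemize}
This proves the claim. Hence $DZ^+\subseteq Z^+D$, and equality holds by dimension. Therefore $\ku\to Z\to D\to D/J\to\ku$ is exact \cite[\S3.4]{Mo}. The Hopf algebra $D/J$ is generated by quotients of $L$ and of $K^*$, so it is cocommutative. \qed

\subsection{Proof of Corollary \ref{cor:abelian}}
By \eqref{eq:negron}, Theorem \ref{thm:embed}(i) and Lemma \ref{lem:sub}, the algebra $eH$ has fgc. So does $H$, because $\coh(H,N)=\coh(eH,eN)$. By Theorem \ref{thm:embed}(ii), the same applies to $D(H)$. If $U$ is Morita equivalent to $H$, then $D(U)$ and $D(H)$ have tensor equivalent categories of representations. Hence $D(U)$ has fgc, and so does $U$ by Lemma \ref{lem:sub}. \qed

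\section{Pointed Hopf algebras and other bosonizations}\label{sec:nichols}

In this section $p$ is odd.

\subsection{A class of braided vector spaces}
We recall from \cite[\S6]{AN} the space $V=\Vs(\bq,\ba)=V_1\oplus\dots\oplus V_n$. For $j\le t$, the block $V_j$ has basis $x_j,y_j$. For $j>t$, the point $V_j$ has basis $x_j$. The braiding is $c(v\ot w)=g_i\cdot w\ot v$ for $v\in V_i$, where
\begin{equation}\label{eq:braiding}
g_i\cdot x_j=q_{ij}x_j,\qquad g_i\cdot y_j=q_{ij}(y_j+a_{ij}x_j).
\end{equation}
Here $q_{ii}=q_{ij}q_{ji}=1$ and $a_{ij}\in\mathbb F_p$, with $a_{ij}=\delta_{ij}$ for $i\le t$. We allow $t=n=1$, which gives the restricted Jordan plane.

A \emph{principal realization} over $A$ is a Yetter--Drinfeld structure on $V$ that induces this braiding and has the following form. The coaction on $V_i$ is given by a group-like element $\gamma_i\in A$, and
\begin{equation}\label{eq:principal}
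h\cdot x_j=\chi_j(h)x_j,\qquad h\cdot y_j=\chi_j(h)y_j+\eta_j(h)x_j\qquad(h\in A)
\end{equation}
for some $\chi_j,\eta_j\in A^*$. In the language of \cite[\S4]{AN}, the points are given by YD-pairs and the blocks by YD-triples.

In this situation the $q_{ij}=\chi_j(\gamma_i)$ are roots of unity. Fix a common multiple $f$ of $p$ and of their orders, and let $\Gamma=(\mathbb Z/f)^n$, with generators $g_i$. Write $\toba_{\bq}=\toba(\Vs(\bq,\ba))$, and let $\uno$ be the matrix with all entries $1$. We use two facts from \cite{AN}.
\begin{itemize}[leftmargin=*]\renewcommand{\labelitemi}{$\circ$}
\item In $\toba_{\uno}$, the elements $x_1,\dots,x_t$ generate the algebra $\ku[x_1,\dots,x_t]/(x_j^p)$. For $j\le t$, the element $x_j$ commutes with every generator except $y_j$, and $[y_j,x_j]=-\frac12x_j^2$. The quotient of $\toba_{\uno}$ by all of $x_1,\dots,x_n$ is $\ku[y_1,\dots,y_t]/(y_j^p)$. See \cite[Lemmas 4.3 and 6.3]{AN}.
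\item There is a bicharacter $\sigma$ of $\Gamma$ such that $\toba_{\bq}$ is $\toba_{\uno}$ with the product twisted to $\sigma(\deg x,\deg y)\,xy$. See \cite[Lemma A.4 and Corollary A.8]{AN}.
\end{itemize}

\subsection{The case $\bq=\uno$}
Let $G'$ be a finite group scheme acting on $V$ by formulas of the shape \eqref{eq:principal}. This action commutes with the action \eqref{eq:braiding} of $\Gamma$ for $\bq=\uno$, and it preserves the $\Gamma$-grading. So we may form the Hopf algebra
\[
H_1=\toba_{\uno}\#\ku(G'\times\Gamma).
\]

\begin{lemma}\label{lem:H1}
$H_1$ has fgc.
\end{lemma}

\begin{proof}
Consider the commutative Hopf subalgebra $K$ generated by $x_1,\dots,x_t$ and $\Gamma$. We have $K=Q/I$, where
\[
Q=\ku[x_1,\dots,x_t,g_1^{\pm1},\dots,g_n^{\pm1}],\qquad I=(x_j^p,\ g_i^f-1).
\]
In the adjoint action on $K$, the $x_i$ and $\Gamma$ act trivially. The group scheme $G'$ fixes the $g_i$ and scales $x_j$ by $\chi_j$. The element $y_j$ acts by the derivation $E_j$ given by
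\[
E_j(x_k)=-\tfrac12\delta_{jk}x_j^2,\qquad E_j(g_i)=-a_{ij}x_jg_i .
\]
Thus $K$ is normal. The quotient $L=H_1/H_1K^+$ is generated by $\ku G'$ and primitive elements. So it is cocommutative, and it has fgc \cite{FS}. Killing all the $x_i$ gives a Hopf algebra map
\[
L\to\ku G:=\big(\ku[E_1,\dots,E_t]/(E_j^p)\big)\#\ku G',\qquad y_j\mapsto E_j,
\]
where the $E_j$ are primitive and $G'$ scales $E_j$ by $\chi_j$.

The same formulas define commuting derivations $E_j$ of $Q$. For a monomial $\mu\in Q$ there is $a\in\mathbb F_p$ with $E_j(\mu)=-a\,x_j\mu$. Then
\[
E_j^p(\mu)=-\prod_{r=0}^{p-1}\big(a+\tfrac r2\big)\,x_j^p\mu=0 .
\]
Also, $E_j$ raises the degree in $x_j$ by one, as required for compatibility with $G'$. So $G$ acts on $Q$.

The $t+n$ displayed generators of $I$ are killed by the $E_j$ and scaled by $G'$. They form a regular sequence, so they give a basis of $I/\ngo I$. The extension is therefore linear, and Theorem \ref{thm:linear} applies.
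\end{proof}

\subsection{Proof of Theorem \ref{thm:nichols}}
If $\toba_{\bq}\#A$ has fgc, then so does its Hopf subalgebra $A$, by Lemma \ref{lem:sub}. Conversely, assume that $A$ has fgc.

Let $\rho_j$ be the representation of $A$ on $V_j$. The Yetter--Drinfeld condition reads
\[
h_1\gamma_j\ot\rho_j(h_2)=\gamma_jh_2\ot\rho_j(h_1).
\]
Apply $\rho_k$ to the first factor. By \eqref{eq:principal}, $\rho_k(A)$ is commutative, so we may cancel $\rho_k(\gamma_j)$. This shows that all the $\chi_j$ and $\eta_j$ commute in $A^*$. Hence $A$ acts on $V$ through a cocommutative quotient $A\to\ku G_1$, which we denote by $h\mapsto\bar h$.

Let $\Gamma'=\{g':g\in\Gamma\}$ be a second copy of $\Gamma$, with $g'$ acting on $V_j$ by the scalar $\sigma(g,g_j)$. Form $H_1$ with $G'=G_1\times\Gamma'$. The tensor product $H_1\ot A$ has fgc, by Lemmas \ref{lem:H1} and \ref{lem:criterion}. Define a map of augmented algebras $\iota\colon\toba_{\bq}\#A\to H_1\ot A$ by
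\[
\iota(x)=x\,(\deg x)'\ot1\quad(x\in\toba_{\bq}\text{ homogeneous}),\qquad\iota(h)=\bar h_1\ot h_2\quad(h\in A).
\]
It respects the twisted product of $\toba_{\bq}$, since $(xg')(yk')=\sigma(g,k)\,xy\,(gk)'$ for $x$ of degree $g$ and $y$ of degree $k$. It respects the smash product relations, since $G_1$ commutes with $\Gamma'$ and preserves the degrees.

Put $U=\ku(G'\times\Gamma)$. Then $(U\ot1)\,\iota(\toba_{\bq})=H_1\ot1$, and $1\ot h=(\Ss(\bar h_1)\ot1)\,\iota(h_2)$. So the map of right $\toba_{\bq}\#A$-modules
\[
U\ot(\toba_{\bq}\#A)\to H_1\ot A,\qquad u\ot r\mapsto(u\ot1)\,\iota(r),
\]
is surjective. The dimensions agree, so it is bijective. Thus $\iota$ is injective and $H_1\ot A$ is free over its image. Lemma \ref{lem:sub} completes the proof. \qed

\appendix
\section{A derived self-intersection that is not equivariantly formal}\label{app}

Let $Z$ be a power series algebra with maximal ideal $\mgo$, acted on by a finite group scheme $G$. The lemma in \S3.2 of the arXiv version of \cite{Ne} asserts, in particular, that $\ku\ot^{\mathbf L}_Z\ku$ is equivariantly quasi-isomorphic to $\ext(\mgo/\mgo^2)$. This is true when the action can be linearized. The following example shows that it fails in general.

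Let $p=2$, and let $G=\langle g\rangle$ have order $2$. Let $G$ act on $Z=\ku[[a,b,c]]$ by
\[
g(a)=b,\qquad g(b)=a,\qquad g(c)=c+ab .
\]
Such an action comes from the involution of the Heisenberg group that exchanges its two generators. The Koszul algebra $\kappa=Z\ot\ext(e_a,e_b)$ is an equivariant resolution of $\ku[[c]]$, on which $G$ acts trivially. In $\kappa$ we have
\[
(1+g)c=d(ae_b),\qquad(1+g)(ae_b)=d(e_ae_b),\qquad(1+g)(e_ae_b)=0 .
\]
Write $\coh(G,\ku)=\ku[\xi]$. These identities show that the class of $c$ in the hypercohomology $\coh^0(G,\kappa)$ is represented, in the periodic resolution, by $c+\xi\,ae_b+\xi^2e_ae_b$.

The module $\ku$ is the cone of multiplication by this class on $\kappa$. Hence $\ku\ot^{\mathbf L}_Z\ku$ is the cone of multiplication by $\xi^2e_ae_b$ on $\ext(e_a,e_b)$.

As a $G$-module, $\ext(e_a,e_b)\simeq\ku\oplus\ku G\oplus\ku$. So its Tate hypercohomology has dimension $2$ in each degree, and multiplication by $\xi^2e_ae_b$ has rank $1$ on it. The Tate hypercohomology of $\ku\ot^{\mathbf L}_Z\ku$ therefore has dimension $2$ in each degree. That of $\ext(\mgo/\mgo^2)=\ext(e_a,e_b)\ot\ext(e_c)$ has dimension $4$.

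\begin{thebibliography}{AAPW}

\bibitem[AAPW]{AAPW} N. Andruskiewitsch, I. Angiono, J. Pevtsova and S. Witherspoon. \emph{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}. Res. Math. Sci. \textbf{9}:12 (2022).

\bibitem[AJ+]{AJ+} N. Andruskiewitsch, D. Jaklitsch, V. C. Nguyen, A. Oswald, J. Plavnik, A. V. Shepler and X. Wang. \emph{On the finite generation of the cohomology of bosonizations}. \texttt{arXiv:2506.05267}.

\bibitem[AN]{AN} N. Andruskiewitsch and S. Natale. \emph{On the finite generation of the cohomology of abelian extensions of Hopf algebras}. \texttt{arXiv:2407.05881}.

\bibitem[BH]{BH} C. Broto and H.-W. Henn. \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}. Quart. J. Math. \textbf{44}, 155--163 (1993).

\bibitem[Ei]{Ei} D. Eisenbud. \emph{Homological algebra on a complete intersection, with an application to group representations}. Trans. Amer. Math. Soc. \textbf{260}, 35--64 (1980).

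\bibitem[EO]{EO} P. Etingof and V. Ostrik. \emph{Finite tensor categories}. Mosc. Math. J. \textbf{4}, 627--654 (2004).

\bibitem[Ev]{Ev} L. Evens. \emph{The cohomology ring of a finite group}. Trans. Amer. Math. Soc. \textbf{101}, 224--239 (1961).

\bibitem[FN]{FN} E. Friedlander and C. Negron. \emph{Cohomology for Drinfeld doubles of some infinitesimal group schemes}. Algebra Number Theory \textbf{12}, 1281--1309 (2018).

\bibitem[FS]{FS} E. Friedlander and A. Suslin. \emph{Cohomology of finite group schemes over a field}. Invent. Math. \textbf{127}, 209--270 (1997).

\bibitem[Go]{Go} E. Golod. \emph{The cohomology ring of a finite $p$-group}. Dokl. Akad. Nauk SSSR \textbf{125}, 703--706 (1959).

\bibitem[Gu]{Gu} T. H. Gulliksen. \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}. Math. Scand. \textbf{34}, 167--183 (1974).

\bibitem[Mo]{Mo} S. Montgomery. \emph{Hopf algebras and their actions on rings}. CBMS Regional Conf. Ser. Math. 82, Amer. Math. Soc. (1993).

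\bibitem[Ne]{Ne} C. Negron. \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}. Selecta Math. (N.S.) \textbf{27}, Paper No. 26 (2021); \texttt{arXiv:2005.14106}.

\bibitem[Sc]{Sc} H.-J. Schneider. \emph{Normal basis and transitivity of crossed products for Hopf algebras}. J. Algebra \textbf{152}, 289--312 (1992).

\bibitem[Ta]{Ta} J. Tate. \emph{Homology of Noetherian rings and local rings}. Illinois J. Math. \textbf{1}, 14--27 (1957).

\bibitem[Wa]{Wa} W. C. Waterhouse. \emph{Introduction to affine group schemes}. Grad. Texts in Math. 66, Springer (1979).

\bibitem[Wi]{Wi} C. Wilkerson. \emph{The cohomology algebras of finite dimensional Hopf algebras}. Trans. Amer. Math. Soc. \textbf{264}, 137--150 (1981).

\end{thebibliography}
\end{document}
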